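# When Do Honest Confidence Sets in Nonparametric IV Regression Shrink at a Polynomial Rate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial rates in nonparametric instrumental variable regression are usually derived from source or link conditions on an operator. This paper asks which first stages actually deliver them. For the additive first stage $Z=\mu(W)+V$, where $\mu(W)$ has regular tails, we give a necessary and sufficient condition. Some nondegenerate error $V$ satisfies it if and only if the tails of $\mu(W)$ are at least as heavy as Poisson tails. In particular, a bounded or Gaussian $\mu(W)$ never yields a polynomial rate, whatever the error distribution and the Hölder smoothness of the structural function. For a Gaussian $\mu(W)$ and a class of ordinary smooth errors, we obtain the exact constant in the exponent of the optimal rate. For nonseparable first stages, we show that an instrument which moves the regressor analytically by at most $\Delta$ can beat a logarithmic rate only on a set of length $\Delta$. The lower bounds hold even if the first stage is known and the structural error is independent of the instrument. The upper bounds are attained by one band that is honest in finite samples for every first stage.

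**JEL classification:** C14, C36

## 1. Introduction

This paper characterizes, in terms of the first stage, when accurate inference is possible in the nonparametric instrumental variable (NPIV) model
$$Y=\varphi(Z)+U,\qquad \mathbb E[U|W]=0.$$
The theory of this model has two regimes. In the mildly ill-posed regime, estimators and confidence bands for a finitely smooth $\varphi$ converge at a polynomial rate. In the severely ill-posed regime, they converge at a logarithmic rate. The regime is postulated through conditions on the operator $(Th)(W)=\mathbb E[h(Z)|W]$. An empirical researcher, however, has in mind a model for how $W$ moves $Z$, and would like to know which regime that model implies.

The basic such model is
$$Z=X+V,\qquad X=\mu(W),\qquad V\text{ independent of }W. \tag{1}$$
Here $T$ is a convolution. The analogy with density deconvolution (Fan, 1991) suggests that the problem is mildly ill-posed whenever the characteristic function of $V$ decays polynomially. We show that this is false, and that for the most common instrument distributions no nondegenerate $V$ gives a mildly ill-posed problem.

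An example shows the mechanism. Let $X$ be standard normal and $V$ standard Laplace. The reduced form $r(x)=\mathbb E[Y|X=x]$ satisfies $\varphi=r-r''$, so learning $\varphi(z)$ requires observations with $X$ near $z$. There are almost none beyond $\sqrt{2\log n}$. The regressor lands there with probability of order $e^{-\sqrt{2\log n}}$, which exceeds every negative power of $n$.

An error with lighter tails would keep $Z$ within the range of $X$. But the inverse of the convolution then develops long tails, and $\varphi(z)$ comes to depend on values of $r$ outside the sample range. We prove that one of the two effects is always present unless the tails of $X$ are at least as heavy as $e^{-Cx\log x}$.

**Contribution and related literature.** There are four main results.

1. Under (1), with no other restriction on $X$ or on the nondegenerate error $V$, a polynomial rate forces $\Pr(|X|>x)\ge e^{-Cx\log x}$ (Theorem 3.1).
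2. When $X$ has regular tails, we characterize the errors that give polynomial rates, and show that the threshold $x\log x$ is sharp (Theorem 3.2).
3. When $X$ is Gaussian, we find the best rate over all errors, and the exact constant in the exponent for errors such as gamma and Laplace (Theorem 3.3).
4. For nonseparable first stages with a bounded instrument, we give a sharp bound on the length of the set where $\varphi$ can be learned faster than logarithmically (Theorem 4.1).

Our starting point is Babii (2020), who builds honest bands under a source condition and points out that honesty requires restricting the operator as well as the function. The model goes back to Newey and Powell (2003), Hall and Horowitz (2005), Blundell, Chen, and Kristensen (2007), and Darolles, Fan, Florens, and Renault (2011). Optimal rates and bands are obtained by Chen and Reiss (2011), Chen and Christensen (2018), Meunier, Li, Christensen, and Gretton (2024), and Chen, Christensen, and Kankanala (2025). Han, Lane, and Sokullu (2026) add weak instruments. These rate results take the degree of ill-posedness as given. That degree is known in special designs, notably Gaussian ones (Hoderlein and Holzmann, 2011). Primitive conditions such as those of D'Haultfœuille (2011) concern identification rather than rates. We know of no earlier characterization covering all error distributions.

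The closest work concerns Berkson regression, which has the same operator as (1). Delaigle, Hall, and Qiu (2006) note the role of the support of the design. Meister (2010) treats normal errors with a bounded design, and Proksch, Bissantz, and Holzmann (2020) build bands for a fixed design. The range of the regressors also matters in random coefficient models (Holzmann and Meister, 2020; Gaillac and Gautier, 2022).

Several tools are borrowed. The reduction to a modulus of continuity follows Donoho (1994) and Low (1997). The last step in the proof of Theorem 3.1 is inspired by work on zero-free characteristic functions, in which the Poisson law is also extremal; see Vishnyakova, Ostrovskii, and Ulanovskii (1991) on Linnik's conjecture, and Michelen and Sahasrabudhe (2019). Theorem 4.1 adapts the dimension count of Landau (1967). The band inverts tests, as in Anderson and Rubin (1949), using multiscale residual sums, as in Davies and Kovac (2001).

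Section 2 defines the optimal width and introduces the band. Section 3 treats additive first stages, Section 4 treats nonseparable ones, and Section 5 concludes. Proofs are in the Appendix.

**Notation.** Fix $s>0$, and put $m=\lceil s\rceil$ and $\alpha=s\wedge1$. For $h:\mathbf R\to\mathbf R$,
$$\|h\|_{C^s}=\max_{j<m}\|h^{(j)}\|_\infty\ \vee\ \sup_{z\ne z'}\frac{|h^{(m-1)}(z)-h^{(m-1)}(z')|}{|z-z'|^{s-m+1}},\qquad \|h\|_{m,1}=\max_{j\le m}\|h^{(j)}\|_1 .$$
The Fourier transform is $\hat h(t)=\int e^{-itx}h(x)\,dx$. The length of an interval $J$ is $|J|$. A sequence is *polynomial* if it is $O(n^{-\epsilon})$ for some $\epsilon>0$. The positive constants $c,C$ may change from line to line and may depend on the first stage, but not on $n$ or $\varphi$.

## 2. Honest confidence sets

We observe an i.i.d. sample $(Y_i,Z_i,W_i)_{i=1}^n$ with $Z\in\mathbf R$ and $W\in\mathbf R^q$. Fix $M,F>0$ and $\gamma\in(0,1/2)$, and let $\mathcal F=\{\varphi:\|\varphi\|_{C^s}\le M\}$. The *first stage* is the law of $(Z,W)$. For a given first stage, $\mathcal P$ is the set of pairs $(P,\varphi)$ with that first stage such that
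$$\varphi\in\mathcal F,\qquad \mathbb E[U|W]=0,\qquad \mathbb E[U^2|W]\le F^2 .$$

A band $C_n=\{C_n(z):z\in\mathbf R\}$ is *honest* if it contains the graph of $\varphi$ with probability at least $1-\gamma$ throughout $\mathcal P$. For a probability measure $\nu$, the optimal width is
$$\rho_n(\nu)=\inf_{C_n\text{ honest}}\ \sup_{\mathcal P}\ \mathbb E\int|C_n(z)|\,\nu(dz).$$
We write $\rho_n$ when $\nu$ is the law of $Z$, and $\rho_n(z)$ when $\nu$ is the point mass at $z$. The infimum includes bands that know the first stage. A lower bound on $\rho_n$ is also a lower bound on the expected sup-norm diameter.

All lower bounds go through the modulus
$$\omega_n(\nu)=\sup\Big\{\int|h|\,d\nu:\ \|h\|_{C^s}\le1,\ \ \mathbb E[(Th)(W)^2]\le 2/n\Big\},$$
with the same conventions for $\omega_n$ and $\omega_n(z)$.

**Proposition 2.1.** *There is $c=c(M,F,\gamma)>0$ such that, for every first stage and every $\nu$,*
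$$\rho_n(\nu)\ge c\,\omega_n(\nu),\qquad \inf_{\hat\varphi}\sup_{\mathcal P}\mathbb E\int|\hat\varphi-\varphi|\,d\nu\ge c\,\omega_n(\nu).$$
*Both bounds remain true in the submodel where $U$ is independent of $W$ and has a certain known symmetric density.*

By the last statement, our lower bounds also apply to median IV regression and to IV regression with independent errors.

For upper bounds, let $\mathcal S$ be a class of subsets of $\mathbf R^q$ with VC dimension $v<\infty$, satisfying the usual measurability conditions. Put $N_S=\#\{i:W_i\in S\}$, and let $[y]_t$ denote $y$ clipped to $[-t,t]$. Define
$$t(N)=M+FN^{1/4},\qquad q_n(N)=FN^{-1/4}+(M+t(N))\sqrt{\frac{2\log(2(n+1)^v/\gamma)}{N}},$$
$$\hat{\mathcal F}_n=\Big\{\phi\in\mathcal F:\ \Big|\frac1{N_S}\sum_{i:W_i\in S}\big([Y_i]_{t(N_S)}-\phi(Z_i)\big)\Big|\le q_n(N_S)\ \text{ for all }S\in\mathcal S\text{ with }N_S\ge1\Big\}.$$
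The band is $\hat C_n(z)=\{\phi(z):\phi\in\hat{\mathcal F}_n\}$, or $\{0\}$ if $\hat{\mathcal F}_n$ is empty. Each $\hat C_n(z)$ is an interval because $\hat{\mathcal F}_n$ is convex.

**Proposition 2.2.** *The band $\hat C_n$ is honest for every $n$ and every first stage.*

Whenever we bound the width of $\hat C_n$, we assume that $\mathcal S$ contains $\mu^{-1}(J)$ for all intervals $J$. The class of slabs does so if $\mu$ is an unknown monotone function of an unknown linear index. For any $\mu$, the sets $\mu^{-1}(J)$ themselves form a VC class, so the resulting bounds on $\rho_n(\nu)$ do not restrict $\mu$.

Our width bounds also hold for $\gamma=1/n$, and the midpoint of that band has risk at most its expected width plus $2M/n$. Together with Proposition 2.1, this shows that *every result below on $\rho_n(\nu)$ also holds for the minimax $L_1(\nu)$ risk of estimation.*

## 3. Nonparametric IV with an additive first stage

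### 3.1 The model

Assume (1) throughout this section. Then $(Th)(W)=(Ah)(X)$, where
$$(Ah)(x)=\mathbb E\,h(x+V).$$
For integrable $h$ we have $\widehat{Ah}=\psi\hat h$, where $\psi(t)=\mathbb Ee^{itV}$. The sample range of $X$ is measured by
$$\Delta_n=\min\{x\ge1:\ \Pr(|X|>x)\le1/n\}.$$

Let $k$ be the density on $(-1,1)$ proportional to $\exp(-1/(1-x^2))$, and let $k_\delta=\delta^{-1}k(\cdot/\delta)$ for $\delta\in(0,1]$. The *deconvolution kernel* $u_\delta$ (Stefanski and Carroll, 1990) is the integrable solution of
$$Au_\delta=k_\delta,$$
when one exists. It is unique because the zeros of $\hat k$ are isolated.

### 3.2 Ill-posedness and the tails of the instrument

The first result requires no densities, moments, or other regularity conditions.

**Theorem 3.1.** *Let $V$ be nondegenerate. If $\rho_n=O(\exp(-(\log n)^\beta))$ for some $\beta>0$, then there is $C$ such that*
$$\rho_n\ge(\log n)^{-C\Delta_n}\quad\text{for all large }n .$$
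*In particular, if $\rho_n$ is polynomial, then $\Pr(|X|>x)\ge e^{-Cx\log x}$ for some $C$ and all large $x$.*

Thus a bounded or sub-Gaussian $X$ excludes polynomial rates for every $s$ and every nondegenerate $V$. For a vector of regressors, the theorem applies to each coordinate, since one may restrict attention to functions of that coordinate.

The theorem is proved for $\omega_n$. For such instruments it therefore rules out any stability estimate $\mathbb E|h(Z)|\le C\|Th\|^\theta$ on a Hölder ball, where $\theta>0$ and $T$ acts from $L_2(P_Z)$ to $L_2(P_W)$. A source condition $h=(T^*T)^{\beta}f$ with $\|f\|\le C$ implies this estimate with $\theta=2\beta/(2\beta+1)$. Hence no such source set contains a Hölder ball.

### 3.3 Necessary and sufficient conditions

**Assumption 3.1.** (i) $Q:[0,\infty)\to[1,\infty)$ is continuous, increases to infinity, and satisfies $Q(2x)\le CQ(x)$; (ii) $X$ has a density with $f_X(x)\ge e^{-CQ(|x|)}$, and $\Pr(|X|>x)\le Ce^{-cQ(x)}$; (iii) $\mathbb E|V|^a<\infty$ for some $a>0$.

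One may take $Q(x)=1+x^2$ for a normal $X$, $Q(x)=1+x$ for a logistic $X$, and $Q(x)=\log(e+x)$ for a Student $X$. Consider two conditions, with constants independent of $\delta\in(0,1]$ and $R\ge0$:
$$\text{(I)}\quad u_\delta\text{ exists and }\int_{|x|\ge R}|u_\delta(x)|\,dx\le C\delta^{-C}e^{-cQ(R)};\qquad\quad \text{(T)}\quad\Pr(|V|>R)\le Ce^{-cQ(R)} .$$
At $R=0$, condition (I) is a form of ordinary smoothness. Beyond that, (I) and (T) require the inverse convolution and the convolution itself to have tails as light as those of $X$, up to a constant in the exponent.

**Theorem 3.2.** *Let Assumption 3.1 hold.*

*(i) If (I) holds, then $\rho_n(z)$ is polynomial for every $z$. Otherwise it is polynomial for no $z$.*

*(ii) $\rho_n$ is polynomial if and only if both (I) and (T) hold.*

*(iii) There is a nondegenerate $V$ for which $\rho_n$ is polynomial if and only if $Q(x)=O(x\log x)$ as $x\to\infty$.*

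*In (i) and (ii), the band $\hat C_n$ attains a polynomial rate whenever any honest band does.*

The positive part of (iii) uses the Dickman distribution, an absolutely continuous law on $[0,\infty)$ with
$$\psi(t)=\exp\int_0^1\frac{e^{itx}-1}{x}\,dx. \tag{2}$$

Part (i) shows that the obstruction is not confined to extreme values of $Z$. If $X$ is normal, (I) makes every $\hat u_\delta$ entire, so $1/\psi=\hat u_\delta/\hat k(\delta\,\cdot)$ must extend to an entire function. This fails for gamma errors with a non-integer shape, such as $\chi^2_1$. Condition (I) also fails for every bounded nondegenerate error, by (ii) and (iii). In these cases there is no point at which $\varphi$ can be learned at a polynomial rate.

### 3.4 Gaussian instruments

Define
$$b=\sup\big\{y\ge0:\ \mathbb Ee^{y|V|}<\infty\ \text{ and }\ \psi(\zeta)\ne0\text{ for }|\mathrm{Im}\,\zeta|\le y\big\}.$$

**Assumption 3.2.** (i) $0<b<\infty$; (ii) for each $y\in(0,b)$ there are an integer $l\ge0$ and a constant $C$ such that $|(1/\psi)^{(l)}(\zeta)|\le C(1+|\zeta|)^{-2}$ for $|\mathrm{Im}\,\zeta|\le y$.

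This covers gamma errors, for which $1/\psi=(1-i\zeta/b)^a$, and Laplace and symmetric gamma errors, for which $1/\psi=(1+\zeta^2/b^2)^a$.

**Theorem 3.3.** *Let $X\sim N(0,\sigma^2)$ with $\sigma>0$.*

*(i) For every nondegenerate $V$ there is $C$ such that $\rho_n\ge\exp(-C\sqrt{\log n}\,\log\log n)$ for infinitely many $n$. For the Dickman error, $\rho_n\le\exp(-c\sqrt{\log n}\,\log\log n)$ for all large $n$.*

*(ii) Under Assumption 3.2,*
$$\limsup_{n\to\infty}\frac{\log\rho_n}{\sqrt{2\log n}}=-\sigma b .$$
*The upper limit is a limit if $x^{-1}\log\Pr(|V|>x)\to-b$.*

*Both upper bounds are attained by $\hat C_n$.*

The constant in (ii) involves neither the smoothness of $\varphi$ nor the rate at which $\psi$ decays, which are the two quantities that determine the rate under a link condition. For Laplace errors it depends only on the first-stage coefficient of determination $R^2$:
$$\rho_n=\exp\Big(-(2+o(1))\sqrt{\tfrac{R^2}{1-R^2}\log n}\Big).$$

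## 4. Nonseparable first stages

We now allow the effect of the instrument to vary across individuals.

**Assumption 4.1.** (i) $Z=g(X,V)$, where $X=\mu(W)$ lies in a compact interval $I$ of positive length, and $V$ is a random element of any dimension, independent of $W$; (ii) there are $d_0,B>0$ such that every $g(\cdot,v)$ extends holomorphically to $\{\zeta\in\mathbf C:\mathrm{dist}(\zeta,I)<d_0\}$, with derivative bounded by $B$ there.

Only the individual response curves are required to be smooth. The joint distribution of $(Z,X)$ may have kinks, jumps, or singular parts. Define the *reach* of the instrument by
$$\Delta=\int_I\sup_v|\partial_xg(x,v)|\,dx .$$

**Theorem 4.1.** *Let Assumption 4.1 hold. For every $\epsilon>0$ there is $c>0$ such that, for all large $n$,*
$$\rho_n(z)\ge c(\log n)^{-s}$$
*for all $z\in\mathbf R$ outside a set of Lebesgue measure at most $\Delta+\epsilon$. Consequently, the points where $\rho_n(z)=o((\log n)^{-s})$ lie in a set of measure at most $\Delta$. The constant $\Delta$ cannot be reduced in general.*

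If the support of $Z$ has measure greater than $\Delta$, every honest band therefore has a worst-case expected sup-norm diameter of at least $c(\log n)^{-s}$ on that support.

Consider the random coefficient first stage $Z=V_1+V_2X$ with $V_2$ bounded, which includes linear quantile regression with bounded slopes. Its reach is $\Delta=|I|\sup|V_2|$. Suppose, as is standard, that $Z$ and $X$ both have support $[0,1]$. Then a polynomial uniform rate is impossible unless the instrument carries some individuals arbitrarily close to all the way from $Z=0$ to $Z=1$. This holds for every distribution of $(V_1,V_2)$.

## 5. Conclusions

Mild ill-posedness is a strong restriction on the range of the instrument. With an additive first stage, it requires tails at least as heavy as Poisson tails. With analytic responses to a bounded scalar index, it requires a reach as large as the support of the regressor. Strengthening mean independence of $U$ to independence does not remove these requirements. By contrast, the control function restriction on the pair $(U,V)$ yields polynomial rates on compact sets under (1) and regularity conditions (Newey, Powell, and Vella, 1999).

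The results have three limits. First, Section 3 measures smoothness on the scale on which the first stage is additive. It does not cover smaller classes that force $\varphi$ to flatten in the tails, such as Hölder functions of the rank of $Z$. Second, when polynomial rates exist, we do not determine the best exponent. Third, we show that the constant $\Delta$ in Theorem 4.1 is sharp, but not that the power of $\log n$ is.

# APPENDIX

## A.1 Classical inequalities

We use the following facts.

* **(F1), Bernstein.** If $h\in L_p$, $p\in\{1,\infty\}$, has Fourier transform supported in $[-\tau,\tau]$, then $\|h'\|_p\le\tau\|h\|_p$. Moreover, $h$ is entire and $|h(\zeta)|\le\|h\|_\infty e^{\tau|\mathrm{Im}\,\zeta|}$.
* **(F2), Bernstein.** A polynomial $p$ of degree at most $d$ satisfies $|p'(t)|\le d\,(a^2-t^2)^{-1/2}\max_{[-a,a]}|p|$ for $|t|<a$.
* **(F3), Carathéodory.** If $G(\zeta)=\sum_{j\ge1}a_j\zeta^j$ and $\mathrm{Re}\,G\le K$ on $|\zeta|<r$, then $|a_j|\le2Kr^{-j}$.
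* **(F4), Massart (1990).** The empirical distribution function of $N$ i.i.d. variables is farther than $x$ from the true one in sup-norm with probability at most $2e^{-2Nx^2}$.

Since $k$ is a compactly supported Gevrey function of order two, we also have $|\hat k(t)|+|\hat k'(t)|\le Ce^{-c\sqrt{|t|}}$ for real $t$.

## A.2 General first stages

**Proof of Proposition 2.1.**

*Step 1: the error density.* Let $w(y)=(1+y^2)^{-2}$, so that $w(y-x)\le4(1+x^2)^2w(y)$. Let $\mathcal B$ be the Banach space of real continuous $f$ with $\|f\|_{\mathcal B}=\sup|f|/w<\infty$ and $\hat f$ supported in $[-1,1]$.

Differentiation $D$ is bounded on $\mathcal B$, because $f'=f*\chi'$ for a Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$. By Taylor's formula, $e^{tD}f=f(\cdot+t)$.

Let $p_0$ be the density proportional to the convolution of $w$ with $(\sin(y/6)/y)^6$. It is even, belongs to $\mathcal B$, satisfies $cw\le p_0\le Cw$, and has finite variance.

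*Step 2: two models.* Take $h$ as in the definition of $\omega_n(\nu)$ and a small constant $a>0$. Put
$$H_0=a\,(Th)(W),\qquad H_1=a\,h(Z)-H_0,\qquad m_j=\mathbb E[H_1^j|W].$$
Then $m_1=0$ and $|m_{j+2}|\le(2a)^jm_2$. If $m_2=0$, set $f_W=0$. Otherwise set
$$S_1=\sum_{j\ge0}\frac{m_{j+2}}{m_2}\frac{D^j}{(j+1)!},\qquad S_2=\sum_{j\ge0}\frac{m_{j+2}}{m_2}\frac{D^j}{(j+2)!},\qquad f_W=-DS_1^{-1}S_2\,p_0 .$$
For small $a$, the operator $S_1$ is within $1/2$ of the identity, so $\|f_W\|_{\mathcal B}$ is bounded by an absolute constant. Also $\int f_W=0$. Hence $p_{Z,W}=p_0+H_1f_W$ is a density with $p_{Z,W}\ge p_0/2$. It satisfies $\mathbb E[p_{Z,W}|W]=p_0$ and
$$\mathbb E[e^{H_1D}p_{Z,W}|W]=p_0+m_2D^2S_2p_0+m_2DS_1f_W=p_0 .$$

Draw $Y^0$ from $p_{Z,W}$ given $(Z,W)$. The two identities say that $Y^0$ and $Y^0-H_1$ are each independent of $W$ with density $p_0$. Choose $\varsigma>0$ with $\varsigma^2\int y^2p_0(y)\,dy\le F^2$, and take $a\le M/\varsigma$. Define
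$$P_0:\ Y=\varsigma Y^0,\ \ \varphi_0=0;\qquad\qquad P_1:\ Y=\varsigma(Y^0+H_0),\ \ \varphi_1=\varsigma ah .$$
Both models belong to $\mathcal P$. In both, $U$ is independent of $W$ and $U/\varsigma$ has density $p_0$.

*Step 3: testing.* We have $\|e^{-H_0D}p_{Z,W}-p_{Z,W}\|_{\mathcal B}\le C|H_0|$ and $p_{Z,W}\ge cw$. Therefore $\chi^2(P_1,P_0)\le C\,\mathbb EH_0^2\le Ca^2/n$. For small $a$, the total variation distance between $P_0^n$ and $P_1^n$ is at most $1/2-\gamma$.

Under $P_0$, an honest $C_n(z)$ then contains both $0$ and $\varphi_1(z)$ with probability at least $1/2-\gamma$. Integrating over $z$ gives the first bound. For any estimator, the two risks sum to at least $\frac12\int|\varphi_1|\,d\nu$, which gives the second. ∎

**Proof of Proposition 2.2.** Condition on $W_1,\dots,W_n$. By Sauer's lemma, $\mathcal S$ picks out at most $(n+1)^v$ subsets of the sample. Fix one of size $N\ge1$ and let $t=t(N)$. The variables $[Y_i]_t-\varphi(Z_i)$ are conditionally independent and bounded by $M+t$. Their conditional means are at most
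$$\mathbb E[(|U|-FN^{1/4})_+|W]\le FN^{-1/4}$$
in absolute value. By Hoeffding's inequality, $\varphi$ violates the constraint for this subset with probability at most $\gamma/(n+1)^v$. A union bound completes the proof. ∎

## A.3 Additive first stages

If $\|h\|_{C^s}\le1$ and $|Ah|\le n^{-1/2}$ on $[-\Delta_n,\Delta_n]$, then $\mathbb E[(Ah)(X)^2]\le2/n$. By homogeneity, for every $h$,
$$\int|h|\,d\nu\le\omega_n(\nu)\max\Big\{\|h\|_{C^s},\ \sqrt n\sup_{|x|\le\Delta_n}|Ah(x)|\Big\}. \tag{A.1}$$
Taking $h=1$ gives $\omega_n(\nu)\ge n^{-1/2}$. Clearly $\omega_n(\nu)\le1$.

The first lemma shows that a fast rate at a single point forces $A$ to have a well-localized inverse.

**Lemma A.1.** *Suppose that $\eta_n:=\omega_n(z_0)\le\exp(-c(\log n)^\beta)$ for some $z_0$, some $\beta\in(0,1]$, and all large $n$. Then $u_\delta$ exists for all $\delta\in(0,1]$. With $\Lambda(\delta)=\exp(C\log^{1/\beta}(e/\delta))$, for all $n$,*
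$$\|u_\delta\|_{m,1}\le\Lambda(\delta),\qquad \int_{|x|>\Delta_n+|z_0|+1}|u_\delta(x)|\,dx\le2\eta_n\Lambda(\delta).$$

**Proof.**

*Step 1: an approximate inverse.* Let $J_n=[-\Delta_n-|z_0|,\Delta_n+|z_0|]$. For $h\in C_c^\infty(\mathbf R)$, applying (A.1) to $h(\cdot-z_0)$ gives
$$|h(0)|\le2\eta_n\max\Big\{\|h\|_\infty,\dots,\|h^{(m)}\|_\infty,\ \sqrt n\sup_{J_n}|Ah|\Big\}.$$
Embed $h$ as $(h,\dots,h^{(m)},\sqrt nAh)$ in $C_0(\mathbf R)^{m+1}\times C(J_n)$. The Hahn–Banach and Riesz theorems give signed measures $\xi_0,\dots,\xi_m$ on $\mathbf R$ and $\xi_*$ on $J_n$ such that
$$h(0)=\sum_j\int h^{(j)}d\xi_j+\int Ah\,d\xi_*,\qquad \sum_j\|\xi_j\|_{TV}+n^{-1/2}\|\xi_*\|_{TV}\le2\eta_n .$$
Define $E_nh(z)=\sum_j\int h^{(j)}(z+x)\,\xi_j(dx)$ and $B_nh(z)=\int h(z+x)\,\xi_*(dx)$. By translation,
$$h=E_nh+B_nAh,\qquad \|E_nh\|_1\le2\eta_n\|h\|_{m,1},\qquad\|B_nh\|_1\le2\eta_n\sqrt n\,\|h\|_1. \tag{A.2}$$
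By density, (A.2) holds whenever $\|h\|_{m,1}<\infty$.

*Step 2: an exact inverse on a frequency band.* For $\tau\ge1$, let $\mathcal B_\tau$ be the closed subspace of $L_1$ of functions with Fourier transform supported in $[-\tau,\tau]$. The operators $A,B_n,E_n$ preserve it and commute. Choose $n\le\exp(C\log^{1/\beta}(e\tau))$ with $2\eta_n\tau^m\le1/2$.

By (F1), $E_n$ has norm at most $1/2$ on $\mathcal B_\tau$. For $f\in\mathcal B_\tau$, the function $u=(\mathrm{Id}-E_n)^{-1}B_nf$ therefore satisfies
$$Au=f,\qquad\|u\|_{m,1}\le4\eta_n\tau^m\sqrt n\,\|f\|_1\le\exp(C\log^{1/\beta}(e\tau))\,\|f\|_1 .$$

*Step 3: summation.* A smooth even dyadic partition of unity in frequency gives $k=\sum_{j\ge0}f_j$ with $f_j\in\mathcal B_{2^{j+1}}$ and
$$\|f_j\|_1\le C(\|\hat f_j\|_2+\|\hat f_j'\|_2)\le Ce^{-c2^{j/2}} .$$
Apply Step 2 to each $\delta^{-1}f_j(\cdot/\delta)$ and sum. This yields $u_\delta$ with
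$$\|u_\delta\|_{m,1}\le C\sum_{j\ge0}\exp\big(-c2^{j/2}+C(j+1+\log(e/\delta))^{1/\beta}\big)\le\Lambda(\delta).$$
Finally, (A.2) gives $u_\delta=E_nu_\delta+B_nk_\delta$, and $B_nk_\delta$ vanishes for $|x|>\Delta_n+|z_0|+1$. ∎

**Lemma A.2.** *(i) There are $z_0$ and $C$ such that $\omega_n(z_0)\le C\omega_n^{\alpha/(1+\alpha)}$ for all $n$.*

*(ii) If $u_1$ exists and $\|u_1\|_{m,1}<\infty$, there is $C$ such that $\Pr(|V|>\Delta_n+C)\le C\omega_n$ for all $n$.*

**Proof.** (i) By the differentiation theorem for measures, $P_Z$-almost every $z_0$ satisfies $\Pr(|Z-z_0|\le\epsilon)\ge c\epsilon$ for some $c>0$ and all $\epsilon\le1$. Every $h$ in the definition of $\omega_n$ then has $|h(z_0)|\le\epsilon^\alpha+\omega_n/(c\epsilon)$. Take $\epsilon=\omega_n^{1/(1+\alpha)}$.

(ii) Let $h=u_1*\mathbf 1\{|\cdot|>\Delta_n+1\}$. Then $\|h\|_{C^s}\le2\|u_1\|_{m,1}$, and $Ah=k*\mathbf 1\{|\cdot|>\Delta_n+1\}$ vanishes on $[-\Delta_n,\Delta_n]$. By (A.1), $\mathbb E|h(Z)|\le C\omega_n$.

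Choose $C_1$ with $\int_{|x|\ge C_1}|u_1|\le1/2$. Since $\int u_1=1$, we have $h(z)\ge1/2$ for $|z|>\Delta_n+1+C_1$. By independence,
$$\tfrac12\Pr(|V|>\Delta_n+1+C_1+\Delta_2)\le\Pr(|Z|>\Delta_n+1+C_1)\le2C\omega_n .\qquad∎$$

**Proof of Theorem 3.1.** We may assume $\beta\le1$. Put $L_n=\log(1/\omega_n)$ and $d=\lceil\log\log n\rceil$. By Proposition 2.1 and (A.1),
$$c(\log n)^\beta\le L_n\le\tfrac12\log n\quad\text{for large }n.$$
Lemma A.2(i) shows that Lemma A.1 applies, with $\eta_n\le e^{-cL_n}$ for large $n$. Hence Lemma A.2(ii) applies too.

It suffices to show $L_n=O(\Delta_nd)$. Suppose instead that $L_n/(\Delta_nd)\to\infty$ along a subsequence, and work along it. Put
$$r=d\min\big\{d,\sqrt{L_n/(\Delta_nd)}\big\},\qquad \delta=1/(2r),\qquad R=\Delta_n+C_1,$$
with $C_1$ large enough for the tail bounds in Lemmas A.1 and A.2(ii) to apply at $R$. Then
$$r/d\to\infty,\qquad Rr=o(L_n),\qquad \log\Lambda(\delta)=o(L_n).$$

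*Step 1: a large zero-free disc.* Let $\psi_n$ and $A_n$ be the characteristic function and the operator associated with the law of $V$ given $|V|\le R$. Let $\tilde u=u_\delta\mathbf 1_{[-R,R]}$. The two tail bounds give
$$\|A_n\tilde u-k_\delta\|_1\le\|\tilde u-u_\delta\|_1+2\Pr(|V|>R)\|u_\delta\|_1\le e^{-cL_n}.$$
The function $A_n\tilde u-k_\delta$ is supported in $[-2R,2R]$. Hence
$$\sup_{|\zeta|\le r}\big|\psi_n(\zeta)\hat{\tilde u}(\zeta)-\hat k(\delta\zeta)\big|\le e^{2Rr-cL_n}\to0 .$$
On this disc $|\hat k(\delta\zeta)-1|\le e^{1/2}-1<2/3$. So $\psi_n$ has no zeros in $|\zeta|\le r$ for large $n$.

*Step 2: a bound on the real line.* For real $t$, use $\psi(t)\hat u_{\delta'}(t)=\hat k(\delta't)$ with $\delta'=1/(2+2|t|)$. This gives
$$|\psi(t)|\ge1/(3\Lambda(\delta'))\ge e^{-C(1+|t|)} .$$
We also have $\sup_{t\in\mathbf R}|\psi_n(t)-\psi(t)|\le Ce^{-L_n}$ and $r=o(L_n)$. Therefore
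$$\big|\log|\psi_n(t)|\big|\le C(1+|t|),\qquad -r\le t\le r. \tag{A.3}$$

*Step 3: the error is degenerate.* By Step 1, $\psi_n(\zeta)\psi_n(-\zeta)$ has an even holomorphic logarithm $G$ on $|\zeta|<r$ with $G(0)=0$. It equals $2\log|\psi_n(t)|$ for real $t$, and $\mathrm{Re}\,G\le2Rr$. By (F3), its Taylor polynomial $p$ of order $d$ satisfies
$$\sup_{|t|\le r/e}|G(t)-p(t)|\le4Rr\,e^{-d}\le4Rr/\log n\to0 .$$

The polynomial $\tilde p(t)=p(t)/t$ is odd. By (A.3), $|\tilde p(t)|\le C$ for $1\le|t|\le r/e$. Let $S=\max_{|t|\le r/e}|\tilde p(t)|$. Since $\tilde p(0)=0$ and $d/r\to0$, (F2) gives $\max_{|t|\le1}|\tilde p(t)|\le o(1)\,S$. It follows first that $S\le C$, and then that $\max_{|t|\le1}|\tilde p(t)|\to0$.

Thus $|\psi_n|\to1$ on $[-1,1]$, so $|\psi|=1$ there and $V$ is degenerate. This contradiction proves the first claim.

If $\rho_n$ is polynomial, the first claim gives $\Delta_n\ge c\log n/\log\log n$ for large $n$. For large $x$, take $n=\lceil e^{Kx\log x}\rceil$ with $K=2/c$. Then $\Delta_n>x$, which means $\Pr(|X|>x)>1/n$. ∎

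The next lemma supplies all the upper bounds.

**Lemma A.3.** *Suppose that $\mathbb E|V|^a<\infty$ for some $a>0$. Let $I_n$ be intervals with lengths bounded away from zero on which $f_X\ge n^{-1+\epsilon}$, for some $\epsilon\in(0,1)$. Let $\gamma$ be fixed or equal to $1/n$. Then for all large $n$, all $z$, and all $\delta$ for which $u_\delta$ exists,*
$$\sup_{\mathcal P}\mathbb E|\hat C_n(z)|\le C\Big(\delta^\alpha+n^{-c}\|u_\delta\|_1+\int_{\{x:\,z-x\notin I_n\}}|u_\delta(x)|\,dx\Big),$$
*where $c,C$ do not depend on $z$ or $\delta$.*

**Proof.** Note that $|I_n|\le n$. Partition $I_n$ into at most $n^2$ intervals $J$ with lengths between $n^{-\epsilon/2}$ and $2n^{-\epsilon/2}$, and let $N_J=\#\{i:X_i\in J\}$. Apply the Chernoff bound, and then (F4) conditionally on the $W_i$. With probability $1-O(1/n)$, every $J$ has the following two properties:

* $N_J\ge n^{\epsilon/2}/2$;
* the empirical distribution function of $\{V_i:X_i\in J\}$ is within $n^{-\epsilon/5}$ of the distribution function of $V$.

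Work on this event. Let $h$ be the difference of two elements of $\hat{\mathcal F}_n$, and let $x\in J$. Approximate $v\mapsto h(x+v)$ by a function with $N=\lceil n^{\epsilon/10}\rceil$ equal steps on $(-K,K]$, where $K=n^{\epsilon/20}$, and equal to zero elsewhere. This gives
$$\Big|Ah(x)-\frac1{N_J}\sum_{X_i\in J}h(x+V_i)\Big|\le C\big((K/N)^\alpha+Nn^{-\epsilon/5}+K^{-a}\big).$$
Replacing $x+V_i$ by $Z_i$ changes the average by at most $Cn^{-\alpha\epsilon/2}$. The resulting average has absolute value at most $2q_n(N_J)\le Cn^{-\epsilon/8}\sqrt{\log n}$. Hence $\sup_{I_n}|Ah|\le Cn^{-c}$.

The claim follows from $|h-k_\delta*h|\le2M\delta^\alpha$, the identity $k_\delta*h=u_\delta*Ah$, and $\|Ah\|_\infty\le2M$. Off the event the width is at most $2M$, and this contribution is absorbed because $\|u_\delta\|_1\ge1$. ∎

**Lemma A.4.** *The Dickman law satisfies (I) and (T) with $Q(x)=1+x\log(1+x)$.*

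**Proof.** For $y\ge0$, convexity gives $\int_0^1(e^{yx}-1)x^{-1}dx\le e^y$. Hence $\mathbb Ee^{yV}\le\exp(e^y)$, and Markov's inequality with $y=\log(1+R)$ gives (T).

By (2) and the same bound, $|\log\psi(t+iy)-\log\psi(t)|\le e^{|y|}$ for all real $t,y$. Also
$$-\log|\psi(t)|=\int_0^{|t|}\frac{1-\cos x}{x}\,dx\le1+2\log(1+|t|).$$
Integration by parts gives $|\hat k(\delta(t+iy))|\le Ce^{|y|}(1+\delta|t|)^{-4}$. In the formula
$$u_\delta(x)=\frac1{2\pi}\int e^{i\zeta x}\,\frac{\hat k(\delta\zeta)}{\psi(\zeta)}\,d\zeta,$$
we may therefore move the line of integration to $\mathrm{Im}\,\zeta=\mathrm{sign}(x)\log(1+|x|)$. The result is $|u_\delta(x)|\le C\delta^{-3}e^{|x|}(1+|x|)^{1-|x|}$, which implies (I). ∎

**Proof of Theorem 3.2.**

*Necessity in (i) and (ii).* By Assumption 3.1, for each large $R$ there is $n\ge e^{cQ(R)}$ with $\Delta_n\le R/2$.

If $\rho_n(z_0)$ is polynomial, so is $\omega_n(z_0)$. Lemma A.1 then applies with $\beta=1$ and $\Lambda(\delta)=(e/\delta)^C$. Its second bound, at the $n$ just chosen, gives (I) for large $R$. Its first bound covers the remaining $R$.

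If $\rho_n$ is polynomial, Lemma A.2(i) provides $z_0$ with $\omega_n(z_0)$ polynomial, so (I) holds. Lemma A.2(ii), with the same choice of $n$, gives (T).

*Sufficiency in (i) and (ii).* By Assumption 3.1, we can choose $R_n\to\infty$ with $f_X\ge n^{-1/2}$ on $I_n=[-2R_n,2R_n]$ and $Q(R_n/2)\ge c\log n$. Under (I), Lemma A.3 gives
$$\sup_{|z|\le R_n}\sup_{\mathcal P}\mathbb E|\hat C_n(z)|\le C(\delta^\alpha+\delta^{-C}n^{-c}).$$
This is polynomial when $\delta$ is a small negative power of $n$. Under (T), also $\Pr(|Z|>R_n)\le Ce^{-cQ(R_n/2)}$ is polynomial, and the width never exceeds $2M$.

*Part (iii).* If $\rho_n$ is polynomial for a nondegenerate $V$, Theorem 3.1 gives $Ce^{-cQ(x)}\ge e^{-Cx\log x}$ for large $x$. So $Q(x)=O(x\log x)$. The converse follows from Lemma A.4 and part (ii). ∎

**Proof of Theorem 3.3.** Here $\Delta_n\sim\sigma\sqrt{2\log n}$ and $\Delta_{n+1}-\Delta_n\to0$. For each $\theta\in(0,1)$, the intervals $I_n=[-\theta\Delta_n,\theta\Delta_n]$ satisfy the density condition of Lemma A.3.

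(i) If $\rho_n\ge e^{-\sqrt{\log n}}$ infinitely often, the lower bound is immediate. Otherwise apply Theorem 3.1 with $\beta=1/2$.

For the Dickman error, take $\theta=1/2$ and put $\epsilon_n=e^{-c\Delta_n\log\Delta_n}$ with $c$ small. Lemmas A.3 and A.4 bound the expected width by $C(\delta^\alpha+\delta^{-3}\epsilon_n)$ for $|z|\le\Delta_n/4$. Also $\Pr(|Z|>\Delta_n/4)\le C\epsilon_n$. Take $\delta=\epsilon_n^{1/4}$.

(ii) *Upper bound.* Fix $y\in(0,b)$. By Assumption 3.2, $1/\psi(t)=O((1+|t|)^l)$, so $1/\psi$ is the Fourier transform of a tempered distribution $\Gamma$. Up to a constant factor, $x^l\Gamma$ is the inverse transform of $(1/\psi)^{(l)}$. Moving the line of integration to $\mathrm{Im}\,\zeta=\pm y$ shows that it is a function bounded by $Ce^{-y|x|}$. Hence $u_\delta=\Gamma*k_\delta$ satisfies
$$|u_\delta(x)|\le Ce^{-y|x|}\ \text{ for }|x|\ge2,\qquad\|u_\delta\|_\infty\le C\delta^{-l-1},$$
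uniformly in $\delta$. For fixed $\delta$, the same argument applied to the derivatives of $k_\delta$ shows that $\|u_\delta\|_{m,1}$ and $\|u_\delta\|_{C^s}$ are finite.

Apply Lemma A.3 with $\delta$ a small negative power of $n$. For $|z|\le\theta\Delta_n-2$,
$$\sup_{\mathcal P}\mathbb E|\hat C_n(z)|\le Cn^{-c}+Ce^{-y(\theta\Delta_n-|z|)} .$$
For the remaining $z$ this bound holds after enlarging $C$, because the width is at most $2M$. Since $\mathbb Ee^{y|Z|}<\infty$, the average width is $O(e^{-y\theta\Delta_n})$. Let $y\uparrow b$ and $\theta\uparrow1$.

*Lower bound.* Suppose that the upper limit is less than $-\sigma b$. Then $\omega_n\le e^{-y\Delta_n}$ for some $y>b$ and all large $n$. Lemma A.2(ii) gives $\Pr(|V|>x)\le Ce^{-yx}$, so $\psi$ is holomorphic in $|\mathrm{Im}\,\zeta|<y$. By the definition of $b$, it has a zero $\zeta_0$ in this strip. Fix $\delta$ with $\hat k(\delta\zeta_0)\ne0$.

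For $|x_0|\ge\Delta_n+1$, the function $A[u_\delta(\cdot+x_0)]=k_\delta(\cdot+x_0)$ vanishes on $[-\Delta_n,\Delta_n]$. By (A.1), $\mathbb E|u_\delta(Z+x_0)|\le C\omega_n$. The density of $Z$ is bounded below on $[-1,1]$. Taking the largest admissible $n$, we obtain
$$\int_{x_0-1}^{x_0+1}|u_\delta(x)|\,dx\le Ce^{-y|x_0|}\quad\text{for large }|x_0|.$$
So $\hat u_\delta$ is holomorphic in the same strip, and the identity $\psi\hat u_\delta=\hat k(\delta\,\cdot)$ extends to it. This identity fails at $\zeta_0$, a contradiction.

Finally, Lemma A.2(ii) gives $\rho_n\ge c\Pr(|V|>\Delta_n+C)$ for all $n$, which proves the statement about the limit. ∎

## A.4 Nonseparable first stages

**Lemma A.5.** *Let $0<\theta\le\lambda$, $\lambda d\ge2\pi$, and $x_0\in\mathbf R$. Let $G$ be holomorphic near the square $\{x+iy:|x-x_0|\le d,\ |y|\le d\}$. Suppose that, in this square, $|G(x+iy)|\le e^{(\lambda-\theta)|y|}$ and $G$ vanishes at all multiples of $\pi/\lambda$. Then $|G(x_0)|\le3e^{-\theta d/8}$.*

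**Proof.** The function
$$H(\zeta)=\frac{G(\zeta)}{\sin\lambda\zeta}\exp\Big(-\frac{\theta(\zeta-x_0)^2}{2d}\Big)$$
is holomorphic on the square. Choose $x_-<x_0<x_+$ with $d/2\le|x_\pm-x_0|\le d$ and $|\sin\lambda x_\pm|=1$. On the boundary of $[x_-,x_+]\times[-d,d]$ we have $|\sin\lambda\zeta|\ge e^{\lambda|y|}/3$. Hence, on that boundary,
$$|H(x+iy)|\le3\exp\Big(-\frac{\theta|y|}2-\frac{\theta(x-x_0)^2}{2d}\Big)\le3e^{-\theta d/8}.$$
The result follows from the maximum principle and $|G(x_0)|\le|H(x_0)|$. ∎

**Proof of Theorem 4.1.** Fix $\epsilon\in(0,1)$, and put $\kappa(x)=\sup_v|\partial_xg(x,v)|$.

*Step 1: localization.* By Cauchy's estimate, $|\partial^2g|\le2B/d_0$ within distance $d_0/2$ of $I$. In particular, $\kappa$ is continuous. Split $I$ into intervals $I_j$ of equal length $\ell$, and put
$$d=\epsilon\ell,\qquad \kappa_j=\min_{I_j}\kappa,\qquad K_j=\{x+iy:\ \mathrm{dist}(x,I_j)\le d,\ |y|\le d\}.$$
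Fix $\ell$ so small that each $K_j$ lies within distance $d_0/2$ of $I$ and $|\partial g|\le\kappa_j+\epsilon$ on $K_j$ for all $v$. Since $g$ is real on the real axis,
$$|\mathrm{Im}\,g(x+iy,v)|\le(\kappa_j+\epsilon)|y|\quad\text{on }K_j. \tag{A.4}$$

*Step 2: a dimension count.* Let $\mathcal H$ be the Hilbert space of real $L_2$ functions with Fourier transform supported in $[-\tau,\tau]$. Its reproducing kernel $\Phi_z$ satisfies $\|\Phi_z\|_2^2=\tau/\pi$ for every $z$.

For $h\in\mathcal H$, put $G_h(\zeta)=\mathbb E\,h(g(\zeta,V))$. By (F1) and $|\mathrm{Im}\,g|\le Bd_0$, the integrand is bounded, so $G_h$ is holomorphic. Moreover, $(Th)(W)=G_h(X)$.

Let $\lambda_j=\tau(\kappa_j+2\epsilon)$. Let $\mathcal N$ be the closed subspace of those $h$ for which $G_h$ vanishes on $(\pi/\lambda_j)\mathbf Z\cap K_j$ for every $j$. Its codimension $N$ satisfies
$$N\le\sum_j\Big(\frac{\lambda_j\ell(1+2\epsilon)}\pi+1\Big)\le\frac\tau\pi(1+2\epsilon)(\Delta+2\epsilon|I|)+\frac{|I|}\ell .$$
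Let $e_1,\dots,e_N$ be an orthonormal basis of $\mathcal N^\perp$, and define
$$\mathcal E=\Big\{z:\ \sum_ie_i(z)^2>(1-\epsilon)\tau/\pi\Big\}.$$
By Markov's inequality, the measure of $\mathcal E$ is at most
$$\frac{\pi N}{(1-\epsilon)\tau}\le\frac{(1+2\epsilon)(\Delta+2\epsilon|I|)}{1-\epsilon}+O(1/\tau). \tag{A.5}$$

*Step 3: a perturbation at each remaining point.* For $z\notin\mathcal E$, let $h$ be $\pi/\tau$ times the projection of $\Phi_z$ on $\mathcal N$. The Cauchy–Schwarz inequality gives $\|h\|_\infty\le1$, and
$$h(z)=1-\frac\pi\tau\sum_ie_i(z)^2\ge\epsilon .$$
By (F1), $\|h\|_{C^s}\le2\tau^s$ for $\tau\ge1$. By (F1) and (A.4), $|G_h(x+iy)|\le e^{(\lambda_j-\epsilon\tau)|y|}$ on $K_j$. For large $\tau$, Lemma A.5 therefore gives
$$\sup_I|G_h|\le3e^{-\epsilon\tau d/8}.$$
This is at most $n^{-1/2}$ when $\tau=C\log n$ with $C$ large. Hence $\omega_n(z)\ge\epsilon/(2\tau^s)$ for all $z\notin\mathcal E$.

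The first term in (A.5) tends to $\Delta$ as $\epsilon\to0$, so Proposition 2.1 proves the first claim. A point with $\rho_n(z)=o((\log n)^{-s})$ belongs to the exceptional sets for all large $n$. Fatou's lemma then gives the second claim.

*Sharpness.* Let $X$ be uniform on $I$, and let $Z=X+V$ with $V$ standard Laplace. Then $\Delta=|I|$, and $u_\delta=k_\delta-k_\delta''$ is supported in $[-\delta,\delta]$ with $\|u_\delta\|_1\le C\delta^{-2}$. By Lemma A.3, $\rho_n(z)$ is polynomial at every interior point of $I$, and these points form a set of measure $\Delta$. ∎
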